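\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{hyp}{Hypothesis}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Dl}{\partial\mathcal{L}}
\newcommand{\Sn}{\mathcal{S}_{nt}(\mu)}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title{The Boundary of the Liquid Region of Discrete\\ Interlaced Patterns via Fatou's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

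\begin{abstract}
We study the boundary behaviour of the homeomorphism from the upper half plane onto the \emph{liquid region} of a large random interlacing pattern. Duse and Metcalfe showed that its cluster set at a typical point $x$ of the non-trivial support is $\{(x,1)\}$. Under further hypotheses, they showed that it is a line segment at four types of \emph{singular points}. We give one short proof of these theorems, by applying Fatou's lemma to the critical point equation. The proof works for every admissible density and at every point of the non-trivial support. It also shows that every regular point is generic and that the singular points form a meagre set, as Duse and Metcalfe conjectured.
\end{abstract}

\section{Introduction}

\subsection{Interlacing Patterns and the Liquid Region}

Place $r$ particles at integer sites of row $r$, for $r=1,\dots,n$, so that consecutive rows interlace. Hold the top row at $x_1^{(n)}>\dots>x_n^{(n)}$ and choose the other rows uniformly at random. This is a random discrete Gelfand-Tsetlin pattern, or equivalently a random lozenge tiling. Its correlation kernel was found by Petrov \cite{Pet} and by Duse and Metcalfe \cite{DM1}. Suppose that $\frac1n\sum_i\delta_{x_i^{(n)}/n}$ converges weakly to $\mu$. Everything below depends on $\mu$ alone, and we make one assumption.

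\begin{hyp}
\label{hyp}
The probability measure $\mu$ has a density $f$ with $0\le f\le1$. The convex hull of its support is a compact interval $[a,b]$ with $b-a>1$, and we take $f=0$ outside $[a,b]$.
\end{hyp}

To a point $(\chi,\eta)\in\R^2$ with $\eta\le1$ we attach
\begin{equation}
\label{abg}
\alpha:=\chi+\eta-1,\qquad \beta:=\chi,\qquad g:=f-\one_{[\alpha,\beta]}.
\end{equation}
The saddle points of the kernel at the macroscopic position $(\chi,\eta)$ solve the \emph{critical point equation}
\begin{equation}
\label{crit}
\int\frac{g(t)\,dt}{w-t}=0.
\end{equation}
Integrals without limits are over $\R$. The \emph{liquid region} $\LL$ consists of those $(\chi,\eta)$ with $a\le\alpha\le\beta\le b$ and $\eta\ge0$ for which \eqref{crit} has exactly one solution $w=W_\LL(\chi,\eta)$ in the upper half plane $\Hp$. By \cite[Theorem 2.1]{DM1}, $W_\LL$ is a homeomorphism onto $\Hp$. We write
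\[
\Phi=(\chi_\LL,\eta_\LL):\Hp\to\LL
\]
for its inverse. That theorem serves here only to define $\Phi$. The properties of $\Phi$ that we use are proved in Lemma \ref{lemPhi}.

\subsection{The Non-Trivial Support and the Geometry of $\Dl(x)$}

The following notions are those of \cite{DM2}. All numbered references to that paper are to its arXiv version of July 2015.

\begin{Def}
Let $R$ be the open set of those $x\in\R$ for which there is an $\eps>0$ such that, on each of the intervals $(x-\eps,x)$ and $(x,x+\eps)$, either $f=0$ a.e.\ or $f=1$ a.e. The \emph{non-trivial support} is $\Sn:=\R\setminus R$.
\end{Def}

\begin{Def}
For $x\in\R$, let $\Dl(x)$ be the set of all limits of sequences $\Phi(w_n)$ with $w_n\in\Hp$ and $w_n\to x$. A point $x\in\Sn$ is \emph{generic} if $\Dl(x)=\{(x,1)\}$. It is \emph{regular} if $\Phi(w)\to(x,1)$ as $w\to x$ non-tangentially, that is, with $|w-x|/\im w$ bounded. It is \emph{singular} if it is not regular.
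\end{Def}

\begin{Def}
\label{defTypes}
We define four types of points $x\in\R$, together with a point $P(x)\in\R^2$.
\begin{itemize}
\item \emph{Type I:} for some $\delta>0$, the function $\varphi=f-\one_{[x-\delta,x]}$ satisfies $\int\frac{|\varphi(t)|\,dt}{|x-t|}<\infty$. With $h:=\int\frac{\varphi(t)\,dt}{x-t}$, put
\[
P(x):=(x,\,1-\delta e^{h}).
\]
\item \emph{Type II:} the same holds for $\varphi=f-\one_{[x,x+\delta]}$. With $h:=\int\frac{\varphi(t)\,dt}{x-t}$, put
\[
P(x):=(x+\delta e^{-h},\,1-\delta e^{-h}).
\]
\item \emph{Type III:} $D:=\int\frac{f(t)\,dt}{(x-t)^2}<\infty$ and $h:=\int\frac{f(t)\,dt}{x-t}\ne0$. Put $\sigma:=1$.
\item \emph{Type IV:} $D:=\int\frac{(1-f(t))\,dt}{(x-t)^2}<\infty$. Put $h:=\mathrm{p.v.}\int\frac{f(t)\,dt}{x-t}$ and $\sigma:=-1$.
\end{itemize}
For types III and IV we have $D>0$, and we put
\begin{equation}
\label{P34}
P(x):=\Big(x+\frac{e^{-h}-\sigma}{D},\ 1-\frac{e^{h}+e^{-h}-2\sigma}{D}\Big).
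\end{equation}
If $x$ has no type, we put $P(x):=(x,1)$.
\end{Def}

\begin{rem}
\label{remTypes}
The point $P(x)$ is well defined. Replacing $\delta$ by $\delta'$ changes $h$ by $-\log(\delta'/\delta)$ in type I and by $\log(\delta'/\delta)$ in type II, and so leaves $P(x)$ unchanged. As $r\to0^+$, the averages of $f$ over $(x-r,x)$ and $(x,x+r)$ tend to
\[
(1,0),\qquad(0,1),\qquad(0,0),\qquad(1,1)
\]
in types I--IV respectively, so the types are mutually exclusive. If $x$ has a type, then the second coordinate of $P(x)$ is less than $1$.
\end{rem}

Our main result, Theorem \ref{thmMain}, is that $\Dl(x)$ is the closed line segment
\begin{equation}
\label{main}
\Dl(x)=\big[(x,1),\,P(x)\big]\qquad\text{for every }x\in\Sn.
\end{equation}
The theorems of \cite{DM2} that determine $\Dl(x)$ are the following cases of \eqref{main}.
\begin{itemize}
\item \cite[Theorem 4.1]{DM2} treats interior points $x$ of $\Sn$ with $0<f(x)<1$ that are Lebesgue points both of $f$ and of the maximal function of the Hilbert transform $\Hil f$.
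\item \cite[Theorems 5.1 and 5.2]{DM2} treat points of types I--IV. They assume an isolation condition, and that a maximal function stays bounded along sequences of points of the previous kind tending to $x$.
\end{itemize}
We need none of these conditions, nor the two standing hypotheses of \cite{DM2}. As a result the four conjectures of that paper follow (Corollary \ref{corConj}). Its remaining theorem, \cite[Theorem 4.2]{DM2}, concerns the extension of $W_\LL$ to $\overline\LL$. We prove it in a stronger form in Section \ref{secExt}, which is not needed for \eqref{main}.

The difficulty in \cite{DM2} lies in tangential sequences. They are handled there with maximal functions, the John-Nirenberg inequality, Dini's theorem, implicitly defined tangential curves, and trapping regions in the plane. We know of no other proof. Here all sequences are treated at once. Equation \eqref{crit} says that $g(t)/|w-t|^2$ is orthogonal to all affine functions, and $g$ changes sign only at $\alpha$ and $\beta$. We choose an affine function that makes the integrand non-negative near $x$, and apply Fatou's lemma. This forces every limit point onto the segment. Since $\Dl(x)$ is connected, it then suffices to show that it contains the two endpoints.

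The four types and their non-tangential limits are due to Duse and Metcalfe. Proposition \ref{propNT} below is a rearrangement of their computation \cite[Propositions 5.1, 5.2 and 5.4]{DM2}, and \eqref{Phi} is their formula for $\Phi$ from \cite{DM1}. Testing against a polynomial with prescribed sign changes is a classical device in the Markov moment problem \cite{KN}. The conditions in types I and II are known criteria for point masses in terms of the Krein spectral shift; see \cite[Lemma 3.8]{Pol}, where they are credited to Martin and Putinar. Bufetov and Gorin \cite{BG} relate the model to free compression through the Markov-Krein correspondence. In free probability, Proposition \ref{propTop} has a counterpart in \cite[Lemma 3.1]{Hua}, and Theorem \ref{thmExt} parallels the continuous extension of subordination functions \cite{BBH}. The injectivity argument in its proof is modelled on one of Biane \cite{Bia}. None of these results is assumed below.

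\begin{rem}
\label{remCompare}
In the notation of \cite{DM2}, $h$ is $\pi\Hil\varphi(x)$ in types I and II, and $\pi\Hil f(x)=-\pi\Hil(1-f)(x)$ in types III and IV. The number $D$ is $-\pi(\Hil f)'(x)$ or $-\pi(\Hil(1-f))'(x)$. There are three differences between the statements there and here.
\begin{itemize}
\item Types I and II are defined there by asking that $\Hil\varphi(x)$ be finite and that $x$ be a Lebesgue point of $\varphi$ with value $0$. This is equivalent to our condition, since $\varphi(t)/(x-t)$ has constant sign near $x$.
\item Type IV carries the extra condition $h\ne0$ there. We drop it, because points with $h=0$ are singular as well, contrary to the second alternative of \cite[Proposition 3.4]{DM2}. See Example \ref{exParabola}.
\item Some signs are misprinted there. For type III, \cite[Proposition 5.8]{DM2}, to which \cite[Theorem 5.1]{DM2} refers, has $1-e^{-h}$ in place of $e^{-h}-1$. Our sign agrees with \cite[Proposition 5.4]{DM2}. The second coordinates in \cite[Theorem 5.2]{DM2} should read as in the introduction of that paper, which agrees with ours.
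\end{itemize}
\end{rem}

\begin{ex}
\label{exParabola}
Let $f(t)=\max\{1-\frac{16}{9}t^2,0\}$, so that $\Sn=[-\frac34,\frac34]$. The origin is of type IV, with $h=0$ and $D=\frac{16}3$, and no other point of $\Sn$ has a type. Hence $\Dl(0)$ is the segment from $(0,1)$ to $(\frac38,\frac14)$, and all other points of $\Sn$ are generic.
\end{ex}

\section{Preliminaries}

In this section we rewrite the critical point equation and pass to the limit in it. Since $0\le f\le1$,
\begin{equation}
\label{sign}
g\le0\ \text{ on }[\alpha,\beta],\qquad g\ge0\ \text{ on }\R\setminus[\alpha,\beta].
\end{equation}
Moreover $g$ is never zero a.e., because $f=\one_{[\alpha,\beta]}$ would force $b-a=1$. For $w=u+iv\in\Hp$, put
\[
C(w):=\int\frac{f(t)\,dt}{w-t},\qquad F(w):=\frac1{e^{C(w)}-1}.
\]
The function $-\frac1\pi\im C$ is the Poisson integral of $f$, and so takes values in $(0,1)$. Thus $e^{C(w)}$ lies in the lower half plane, and $F$ is an analytic map from $\Hp$ to $\Hp$.

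\begin{Lem}
\label{lemPhi}
Let $w\in\Hp$ and $(\chi,\eta)=\Phi(w)$. Then
\begin{equation}
\label{Phi}
1-\eta=\frac{\im w}{\im F(w)},\qquad \chi=w-(1-\eta)F(w),
\end{equation}
and for every real affine function $p$,
\begin{equation}
\label{orth}
\int\frac{p(t)g(t)}{|w-t|^2}\,dt=0.
\end{equation}
Furthermore $a<\alpha<\beta<b$. In particular, $\Phi$ is continuous and bounded, and $|g|\le\one_{[a,b]}$.
\end{Lem}

\begin{proof}
Exponentiating \eqref{crit} gives $e^{C(w)}=(w-\alpha)/(w-\beta)$, that is, $w-\beta=(\beta-\alpha)F(w)$. This identity and its imaginary part give \eqref{Phi}, and show that $\alpha<\beta$. The real and imaginary parts of \eqref{crit} give \eqref{orth} for $p(t)=u-t$ and for $p(t)=1$, and hence for all $p$.

If $\beta\ge b$, then $(t-\alpha)g(t)\le0$ everywhere by \eqref{sign}. If $\alpha\le a$, then $(t-\beta)g(t)\ge0$ everywhere. In either case \eqref{orth} would give $g=0$ a.e.
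\end{proof}

\begin{Lem}
\label{lemConn}
For every $x\in\R$, the set $\Dl(x)$ is non-empty, compact and connected.
\end{Lem}

\begin{proof}
It is the intersection over $r>0$ of the nested, non-empty, compact, connected sets $\overline{\Phi(\{w\in\Hp:|w-x|<r\})}$.
\end{proof}

Whenever $\Phi(w_n)\to(\chi,\eta)$, we write $\alpha_n,\beta_n,g_n$ for the data \eqref{abg} of $\Phi(w_n)$, and $\alpha,\beta,g$ for those of the limit. Then $g_n(t)\to g(t)$ for all $t\ne\alpha,\beta$.

\begin{Lem}
\label{lemFatou}
Suppose that $w_n\to x\in\R$ and $\Phi(w_n)\to(\chi,\eta)$. Let $p_n\to p$ be real affine functions such that $p_ng_n\ge0$ on a fixed open interval $U\ni x$ for all large $n$. Then $p(t)g(t)/(x-t)^2$ is integrable, and
\[
\int\frac{p(t)g(t)}{(x-t)^2}\,dt\le0.
\]
\end{Lem}

\begin{proof}
By Fatou's lemma on $U$, then \eqref{orth}, and then bounded convergence on $[a,b]\setminus U$,
\[
0\le\int_U\frac{pg\,dt}{(x-t)^2}
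\le\liminf_{n\to\infty}\int_U\frac{p_ng_n\,dt}{|w_n-t|^2}
=-\lim_{n\to\infty}\int_{\R\setminus U}\frac{p_ng_n\,dt}{|w_n-t|^2}
=-\int_{\R\setminus U}\frac{pg\,dt}{(x-t)^2}<\infty.\qedhere
\]
\end{proof}

\section{Generic Points}

We now locate all possible limit points. This settles the generic case, and is also the main step in the singular case.

\begin{Prop}
\label{propUpper}
For every $x\in\R$ we have $\Dl(x)\subset[(x,1),P(x)]$.
\end{Prop}

\begin{proof}
Let $w_n\to x$ and $\Phi(w_n)\to(\chi,\eta)$. If $\alpha=\beta=x$, then $(\chi,\eta)=(x,1)$. Otherwise we are in one of three cases.

\smallskip
\emph{Case 1: $\alpha<\beta=x$.} Take $p_n(t)=t-\beta_n$. By \eqref{sign}, $p_ng_n\ge0$ on $(\alpha_n,\infty)$. By Lemma \ref{lemFatou}, $g(t)/(x-t)$ is integrable and its integral is non-negative. So $x$ is of type I, with $\delta=\beta-\alpha$, $\varphi=g$ and $h\ge0$. Since $\delta\le\delta e^h$, the point $(\chi,\eta)=(x,1-\delta)$ lies on the segment.

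\smallskip
\emph{Case 2: $x=\alpha<\beta$.} Take $p_n(t)=\alpha_n-t$, so that $p_ng_n\ge0$ on $(-\infty,\beta_n)$. Now Lemma \ref{lemFatou} shows that $x$ is of type II, with $\delta=\beta-\alpha$, $\varphi=g$ and $h\le0$. Since $\delta\le\delta e^{-h}$, the point $(\chi,\eta)=(x+\delta,1-\delta)$ lies on the segment.

\smallskip
\emph{Case 3: $x\ne\alpha,\beta$.} Put $\sigma=1$ if $x\notin[\alpha,\beta]$, and $\sigma=-1$ if $x\in(\alpha,\beta)$. For large $n$ we have $\sigma g_n\ge0$ on a fixed neighbourhood of $x$. So for each $s\in\R$, Lemma \ref{lemFatou} applies with $p_n(t)=\sigma+s(x-t)$. Taking $s=0$ shows that $g(t)/(x-t)^2$ is integrable. For all $s$ we then have
\[
\sigma\int\frac{g(t)\,dt}{(x-t)^2}+s\int\frac{g(t)\,dt}{x-t}\le0,
\]
and therefore
\begin{equation}
\label{two}
\sigma\int\frac{g(t)\,dt}{(x-t)^2}\le0,\qquad\int\frac{g(t)\,dt}{x-t}=0.
\end{equation}
The function $\sigma g$ equals $f-\one_{[\alpha,\beta]}$ if $\sigma=1$, and $(1-f)-\one_{\R\setminus[\alpha,\beta]}$ if $\sigma=-1$. Define $D$ and $h$ as in type III or type IV accordingly. Integrating the indicator functions turns \eqref{two} into
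\[
0<D\le D':=\sigma\Big(\frac1{x-\beta}-\frac1{x-\alpha}\Big),
\qquad \frac{x-\alpha}{x-\beta}=\sigma e^{h}.
\]
In particular $\alpha\ne\beta$, so $h\ne0$ when $\sigma=1$. Thus $x$ is of type III or IV. The last display also gives
\[
D'(\beta-x)=e^{-h}-\sigma,\qquad D'(x-\alpha)=e^h-\sigma.
\]
Hence $(\chi,\eta)=(\beta,1-(\beta-\alpha))$ is given by \eqref{P34} with $D'$ in place of $D$. As $D'\ge D$, it lies on the segment.
\end{proof}

\begin{Thm}
\label{thmGeneric}
If $x\in\R$ has no type, then $\Dl(x)=\{(x,1)\}$. In particular, this holds at every Lebesgue point of $f$ with $0<f(x)<1$.
\end{Thm}

\begin{proof}
Here $P(x)=(x,1)$, so Proposition \ref{propUpper} and Lemma \ref{lemConn} give the first claim. A Lebesgue point with $0<f(x)<1$ has no type, by Remark \ref{remTypes}.
\end{proof}

\begin{ex}
Suppose that, for large $n$, we have $f\ge\frac12$ on $(2^{-n-1},2^{-n}]$ when $n$ is even and $f\le\frac12$ there when $n$ is odd. Then $\int_0^1f(t)\,dt/t$ and $\int_0^1(1-f(t))\,dt/t$ both diverge. So the origin has no type and is generic. This decides the case left open in \cite[Example 4.3]{DM2}.
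\end{ex}

\section{Singular Points}

\subsection{The Two Endpoints of the Segment}

We first reach $P(x)$ along non-tangential sequences.

\begin{Prop}
\label{propNT}
Suppose that $x\in\R$ has a type, and let $w\to x$ non-tangentially. Then there are constants $F_0\in\R$ and $F_1>0$ such that
\begin{equation}
\label{expand}
F(w)=F_0+F_1(w-x)+o(|w-x|),
\end{equation}
and $\Phi(w)\to(x-F_0/F_1,\,1-1/F_1)=P(x)$.
\end{Prop}

\begin{proof}
Write $z=w-x$, and suppose that $|z|\le K\im w$. Then $|x-t|\le(1+K)|w-t|$ for all $t\in\R$, which justifies dominated convergence in the integrals below.

In types I and II we get $\int\varphi(t)\,dt/(w-t)\to h$. So, respectively,
\[
e^{C(w)}=\frac{z+\delta}{z}\,e^{h+o(1)},\qquad e^{C(w)}=\frac{z}{z-\delta}\,e^{h+o(1)}.
\]
Hence \eqref{expand} holds with $(F_0,F_1)=(0,e^{-h}/\delta)$ in type I, and with $(F_0,F_1)=(-1,e^{h}/\delta)$ in type II.

Let $\psi=f$ in type III, and $\psi=f-\one_{[x-1,x+1]}$ in type IV. Then
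\[
\int\frac{\psi(t)\,dt}{w-t}=h-z\int\frac{\psi(t)\,dt}{(x-t)(w-t)}=h-z\int\frac{\psi(t)\,dt}{(x-t)^2}+o(|z|).
\]
The last integral equals $D$ in type III and $2-D$ in type IV. In type IV, the indicator function contributes a further factor $(z+1)/(z-1)=-1-2z+O(|z|^2)$ to $e^{C(w)}$. In both types it follows that
\[
e^{C(w)}=\sigma e^h-De^hz+o(|z|).
\]
Since $\sigma e^h\ne1$, we obtain \eqref{expand} with $F_0=(\sigma e^h-1)^{-1}$ and $F_1=De^h(\sigma e^h-1)^{-2}$.

Finally, \eqref{expand} and $|z|\le K\im w$ give $\im F(w)/\im w\to F_1$. By \eqref{Phi}, $\Phi(w)\to(x-F_0/F_1,1-1/F_1)$. With the values of $F_0$ and $F_1$ just found, this point is $P(x)$.
\end{proof}

For the other endpoint we use the Schwarz reflection principle in the following form \cite[Theorem 11.14]{Rud}. Let $B$ be an open disc centred on $\R$. If a function is analytic in $B\cap\Hp$ and its imaginary part tends to $0$ at every point of $B\cap\R$, then it extends analytically to $B$, with real values on $B\cap\R$.

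\begin{Prop}
\label{propTop}
If $x\in\Sn$, then $(x,1)\in\Dl(x)$.
\end{Prop}

\begin{proof}
Suppose not. By Proposition \ref{propUpper}, every point of $\Dl(x)$ then has $\eta<1$. As $\Phi$ is bounded, there are $c>0$ and a disc $B$ centred at $x$ such that $1-\eta_\LL\ge c$ on $B\cap\Hp$. By \eqref{Phi}, $0<\im F(w)\le c^{-1}\im w$ there. So $F$ extends to an analytic function on $B$ that is real on $B\cap\R$. It is not constant, and after shrinking $B$ we may assume that $F\ne0,-1$ on $B\setminus\{x\}$.

Let $J$ be either component of $(B\cap\R)\setminus\{x\}$. The boundary values of $e^C=1+1/F$ on $J$ are real, continuous and non-zero, and so have constant sign. Therefore, as $v\to0^+$, the Poisson integral $-\frac1\pi\im C(u+iv)\in(0,1)$ tends to $0$ for all $u\in J$, or to $1$ for all $u\in J$. It also tends to $f(u)$ for almost every $u$. Hence $x\in R$, a contradiction.
\end{proof}

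\subsection{Geometry of $\Dl(x)$ for Arbitrary $x\in\Sn$}

\begin{Thm}
\label{thmMain}
Assume Hypothesis \ref{hyp}, and let $x\in\Sn$. Then $\Phi$ has the non-tangential limit $P(x)$ at $x$, and
\[
\Dl(x)=\big[(x,1),\,P(x)\big].
\]
Explicitly, $\Dl(x)=\{(x,1)\}$ if $x$ has no type. Otherwise $\Dl(x)$ is the closure of the set traced out, for $\xi\in(0,\infty)$, by
\begin{align*}
&\Big(x,\ 1-\frac{\delta e^{h}}{1+\xi}\Big)&&\text{in type I},\\
&\Big(x+\frac{\delta e^{-h}}{1+\xi},\ 1-\frac{\delta e^{-h}}{1+\xi}\Big)&&\text{in type II},\\
&\Big(x+\frac{e^{-h}-\sigma}{D+\xi},\ 1-\frac{e^{h}+e^{-h}-2\sigma}{D+\xi}\Big)&&\text{in types III and IV}.
\end{align*}
\end{Thm}

\begin{proof}
If $x$ has no type, this is Theorem \ref{thmGeneric}. Otherwise, $\Dl(x)$ is a connected subset of the segment, by Lemma \ref{lemConn} and Proposition \ref{propUpper}. It contains both endpoints, by Propositions \ref{propNT} and \ref{propTop}. So it is the whole segment.
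\end{proof}

The four parts of the next corollary prove Conjectures 1.1, 1.2, 3.1 and 4.1 of \cite{DM2}, in that order. As in that paper, the \emph{edge} is $\mathcal E:=\bigcup_{y\in R}\Dl(y)$.

\begin{Cor}
\label{corConj}
\begin{enumerate}
\item A point of $\Sn$ is regular if and only if it is generic, and if and only if it has no type.
\item The singular points form a meagre subset of $\R$.
\item If $x\in\Sn$ is a Lebesgue point of $f$ with $f(x)=0$ and $\int\frac{f(t)\,dt}{(x-t)^2}=\infty$, then $x$ is regular.
\item If $x$ is a regular boundary point of $\Sn$, then $x$ is generic and $(x,1)\in\overline{\mathcal E}$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part 1 follows from Theorem \ref{thmMain}, since $P(x)=(x,1)$ exactly when $x$ has no type. For part 2, the closed sets
\[
A_k:=\{x\in\Sn:\ \eta_\LL(x+iv)\le1-1/k\ \text{ for all }0<v<1/k\},\qquad k\ge1,
\]
cover the singular points, by part 1 and Proposition \ref{propNT}. At an interior point $x$ of $A_k$ we would have $(x,1)\notin\Dl(x)$, against Proposition \ref{propTop}. In part 3, the point $x$ has no type, by Remark \ref{remTypes}. In part 4, part 1 shows that $\Phi$ is uniformly close to $(x,1)$ on small half discs centred at $x$. So $\Dl(y)$ is close to $(x,1)$ when $y\in R$ is close to $x$.
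\end{proof}

\section{Extension of $W_\LL$ to the Boundary}
\label{secExt}

In this section we show how the sets $\Dl(x)$ fit together. We start with the points of $R$, where the result is known from \cite{DM1}.

\begin{Lem}
\label{lemR}
If $x\in R$, then $\Dl(x)=\{P(x)\}$.
\end{Lem}

\begin{proof}
By Theorem \ref{thmGeneric}, we may assume that $x$ has a type. Let $j,k\in\{0,1\}$ be the values of $f$ on $(x-\eps,x)$ and $(x,x+\eps)$. With $z=w-x$,
\[
e^{C(w)}=\Big(\frac{z+\eps}{z}\Big)^{j}\Big(\frac{z}{z-\eps}\Big)^{k}\exp\int_{|t-x|>\eps}\frac{f(t)\,dt}{w-t}.
\]
So $F$ is meromorphic near $x$, with $F(\bar w)=\overline{F(w)}$. By \eqref{expand}, it is analytic at $x$, with $F(x)=F_0$ and $F'(x)=F_1$. Hence
\[
\frac{\im F(w)}{\im w}=\frac{F(w)-F(\bar w)}{w-\bar w}\to F_1
\]
as $w\to x$ in any manner, and \eqref{Phi} gives $\Phi(w)\to P(x)$.
\end{proof}

Let $\overline\Hp:=\Hp\cup\R\cup\{\infty\}$, and let $\Gamma$ be the closure of the graph of $\Phi$ in $\overline\Hp\times\R^2$. It is compact. To the data \eqref{abg} we add
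\[
\rho(t):=(t-\alpha)(t-\beta)g(t),\qquad\kappa:=\int(t-\alpha-\beta)g(t)\,dt.
\]
The function $\rho$ is non-negative by \eqref{sign}, and it is not zero a.e.

\begin{Lem}
\label{lemRho}
Let $(\zeta,\chi,\eta)\in\Gamma$. If $\zeta\ne\infty$, then
\begin{equation}
\label{rho}
\int\frac{\rho(t)\,dt}{t-\zeta}=\eta\zeta+\kappa,\qquad 0<\int\frac{\rho(t)\,dt}{|t-\zeta|^2}\le\eta.
\end{equation}
If $\zeta=\infty$, then $(\chi,\eta)=(\frac12+\int t\,d\mu(t),\,0)$.
\end{Lem}

\begin{proof}
First let $\zeta=w\in\Hp$. Integrate the identity
\[
\frac{(t-\alpha)(t-\beta)}{t-w}=\frac{(w-\alpha)(w-\beta)}{t-w}+w+(t-\alpha-\beta)
\]
against $g$. Since \eqref{crit} holds and $\int g\,dt=\eta$, we get the first formula. Its imaginary part gives $\int\rho(t)\,dt/|t-w|^2=\eta$.

In the remaining cases, take $w_n\to\zeta$ with $\Phi(w_n)=(\chi_n,\eta_n)\to(\chi,\eta)$. If $\zeta\in\R$, the inequality passes to the limit by Fatou's lemma. The first formula passes to the limit by bounded convergence on $|t-\zeta|\ge\eps$, together with the bound
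\[
\int_{|t-\zeta|<\eps}\frac{\rho_n(t)\,dt}{|t-w_n|}\le(\eps+|w_n-\zeta|)\,\eta_n.
\]
If $\zeta=\infty$, then $\eta_n=O(|w_n|^{-2})$, and the first formula gives $\kappa_n\to0$. So $\eta=0$ and $0=\kappa=\int t\,d\mu(t)-(\chi-\frac12)$.
\end{proof}

\begin{Thm}
\label{thmExt}
The map $W_\LL$ extends to a continuous surjection $\overline\LL\to\overline\Hp$. The extension is a homeomorphism if and only if there are no singular points.
\end{Thm}

\begin{proof}
We claim that the projection of $\Gamma$ onto $\overline\LL$ is injective. Suppose that $(\zeta_1,\chi,\eta)$ and $(\zeta_2,\chi,\eta)$ lie in $\Gamma$, with $\zeta_1\ne\zeta_2$. At least one $\zeta_i$ is finite. By Lemma \ref{lemRho} we then have $\eta>0$, so both are finite. Subtracting the two instances of the first formula in \eqref{rho} gives
\[
\int\frac{\rho(t)\,dt}{(t-\zeta_1)(t-\zeta_2)}=\eta.
\]
Consequently
\[
\int\Big|\frac1{t-\zeta_1}-\frac1{t-\bar\zeta_2}\Big|^2\rho(t)\,dt\le\eta+\eta-2\eta=0.
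\]
Thus $\zeta_1=\bar\zeta_2$. Both points lie in the closed upper half plane, so they are real and equal, a contradiction.

Since $\Gamma$ is compact, the projection is a homeomorphism. Its inverse, followed by the projection of $\Gamma$ onto $\overline\Hp$, is the required extension. The fibre of the extension over $x\in\R$ is $\Dl(x)$, and its fibres over $\Hp\cup\{\infty\}$ are single points. By Theorem \ref{thmMain} and Lemma \ref{lemR}, it is injective exactly when there are no singular points. In that case it is a continuous bijection between compact Hausdorff spaces, and hence a homeomorphism.
\end{proof}

\end{document}
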